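# Optimal depth of quantum frequency processors with parametric gain

Claude

*Autonomous unpublished manuscript*

**Abstract**

Large quantum frequency combs call for gates that mix many frequency bins with few components. Universal processors made of phase modulators and pulse shapers are known with a number of elements linear in the dimension $d$. Here, we show that fixed, continuously pumped parametric amplifiers remove this scaling. Seventeen ideal elements with $O(d^2)$ programmable phases realize any $d$-bin unitary exactly and without added noise. If the gain of each amplifier is bounded, $O(\log d)$ elements suffice, and we prove that this is optimal for $O(d^2)$ phases. The lower bound also covers passive processors: with a fixed number $L\ge2$ of masks, they need $d^{2+1/(L-1)-o(1)}$ pixels, polynomially more than parameter counting requires.

## Introduction

Micro-combs place many quantum modes in a single waveguide, and the use of these modes depends on the ability to interfere them at will. The review of Kues et al.<sup>1</sup> presents the quantum frequency processor (QFP), a sequence of electro-optic phase modulators and pulse shapers, as the tool for this task. Its general guarantee is that the number of elements grows linearly with the dimension $d$ of the gate.<sup>2</sup> This rests on a factorization into diagonal and circulant matrices,<sup>3</sup> and a constructive version with $2d+5$ phase masks is now available.<sup>4</sup> Particular gates can be much cheaper: numerical designs give Fourier transforms up to $d=10$ with three elements.<sup>5</sup>

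Work on unitary synthesis shows that empty modes can replace depth. Read as passive mask cascades with arbitrary fixed mixers, its algorithms approximate any gate with $O(\sqrt d)$ masks,<sup>6</sup> with $O(\log d)$ masks on quasi-polynomially many modes,<sup>7,8</sup> or with three masks on exponentially many modes.<sup>9</sup> Strong lower bounds are known for a single oracle query.<sup>10</sup> For a larger fixed number of masks, the best bound we know is the counting requirement of about $d^2$ pixels.<sup>10,11</sup> A different route writes the matrix into the strong, shaped pump of a frequency converter.<sup>12,13</sup> Such devices lie outside the phase-mask setting considered here.

Here, we determine the optimal depth of a QFP with $O(d^2)$ programmable phases when the process that generates the comb, parametric amplification with an unshaped pump, is also allowed as a fixed element. We first show how two detuned modulators give every matrix element its own pixels. We then cancel the amplifier noise exactly, and finally prove a matching lower bound that holds with or without gain.

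Several ingredients have earlier sources. Squeezing is known to strengthen weak couplings,<sup>14,15</sup> and non-unitary linear maps are known to parallelize in quantum circuits.<sup>16</sup> Our noise cancellation adapts oblivious amplitude amplification<sup>17</sup> to Bogoliubov transformations. Vernier modulation has been used to characterize biphoton combs.<sup>18</sup> Our lower bound draws on subsampling arguments for locally decodable codes<sup>19</sup> and for quantum query amplitudes.<sup>20</sup>

## Frequency processors with parametric gain

Let $a_k$, $k\in\mathbb Z$, be signal modes at frequencies $\omega_0+(k+k_0+\tfrac14)\delta$, where $k_0$ is an integer. Let $b_k$ be the idler modes at the mirror frequencies about $\omega_0$. The quarter offset keeps the two lattices disjoint. Each element acts on the column $(a,b^\dagger)$ through a transfer matrix $T$ with $T^\dagger JT=J$, where $J=I\oplus(-I)$. We use three kinds of ideal, lossless elements.

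- A **pulse shaper** is $\mathrm{diag}(x_k)\oplus\mathrm{diag}(y_k)$, with $|x_k|=|y_k|=1$.
- A **phase modulator** is $E\oplus E^\dagger$, where $E$ is convolution with the Fourier coefficients of a phase factor of period $2\pi/\delta$.
- An **amplifier** $S$ acts on each pair $(a_k,b_k^\dagger)$ by $\begin{pmatrix}\cosh r_k&\sinh r_k\\ \sinh r_k&\cosh r_k\end{pmatrix}$. We require $r_k=r$ on the computational bins and $|r_k|\le r$ elsewhere, with finitely many $r_k$ nonzero. Its gain is $G=\|S\|^2=e^{2r}$.

The inverse of an element is an element of the same kind, obtained by reversing the sign of the spectral phases, the drive or the $r_k$.

The computational bins are the signal modes $k=qn$, for $0\le n<d$ and $d\ge2$. We write $P$ for the projection onto them. The modulators run at fundamental frequencies $q_1\delta$ and $q_2\delta$, where

$$q,\ q_1,\ q_2\ \text{are pairwise coprime},\qquad 1\le q\le3d,\qquad d\le q_1,q_2\le3d. \tag{1}$$

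One choice is $(q,q_1,q_2)=(1,d,d+1)$, with adjacent computational bins. Another is $(q,q+1,q-1)$, with $q$ the even number in $\{d+1,d+2\}$. In this Vernier layout both fundamental frequencies are close to the comb spacing $q\delta$, and the auxiliary bins lie between the comb lines.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $U$ be a $d\times d$ unitary, let $\mu=\max_{m,n}|U_{mn}|\le1$, and let $G\ge Cd\mu$. Then a sequence of six amplifiers of gain $G$, six two-tone modulators and five pulse shapers has transfer matrix exactly $U\oplus T'$, where $U$ acts on the computational bins. At fixed $G$, only $4d^2$ phases in each of three shapers depend on $U$.*

This is an identity between mode operators. It therefore holds for any number of input photons and any state of the auxiliary bins, without post-selection. The pixel count has the optimal order, since a smooth function of fewer than $d^2$ phases cannot cover the $d^2$-dimensional group $U(d)$.

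## Matrix elements addressed by detuned modulators

The basic unit is a three-element QFP placed between two amplifiers,

$$M=S\,(E_2\oplus E_2^\dagger)\,\big(\mathrm{diag}(x_k)\oplus\mathrm{diag}(y_k)\big)\,(E_1\oplus E_1^\dagger)\,S. \tag{2}$$

Our aim in this section is to program it so that $PMP=-U/2$.

Modulator $i$ applies the phase $\beta h(q_i\delta t)$, with $h(\theta)=\cos\theta+\tfrac18\cos2\theta$. Its sideband amplitudes are

$$(E_i)_{k+q_ij,\,k}=f_j=\frac1{2\pi}\int_0^{2\pi}e^{i\beta h(\theta)+ij\theta}\,d\theta .$$

Since $h$ is even, the corresponding entries of $E_i^\dagger$ are $\bar f_j$. The second harmonic removes the zeros that a single sinusoid would produce among the central sidebands.

**Lemma 1.** *There are positive constants $\eta,\beta_0,c_1,c_2,c_3$ such that, for $\beta\ge\beta_0$:*

1. *$c_1\beta^{-1/2}\le|f_j|\le c_2\beta^{-1/2}$ for $|j|\le\eta\beta$;*
2. *$|f_j|\le c_3\beta^{-1/3}$ for all $j$;*
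3. *$|f_j|\le e^{2\beta-|j|}$ for all $j$.*

*Proof.* The derivative $h'=-\sin\theta\,(1+\tfrac12\cos\theta)$ vanishes only at $0$ and $\pi$, where $h''=-\tfrac32$ and $\tfrac12$. For small $\eta$ and $|j/\beta|\le\eta$, the phase $h(\theta)+(j/\beta)\theta$ thus has exactly two stationary points. Their curvatures satisfy $|h''|\ge1.4$ and $0.4\le|h''|\le0.6$, respectively. By stationary phase,<sup>21</sup> each contributes a term of modulus $(2\pi\beta|h''|)^{-1/2}$, with a remainder $O(\beta^{-3/2})$ uniform in $j/\beta$. The two moduli differ by a fixed factor, which gives (1).

The derivative $h'''=\sin\theta\,(1+2\cos\theta)$ vanishes only where $h''\in\{-\tfrac32,\tfrac12,\tfrac34\}$. The circle therefore splits into finitely many arcs, on each of which $|h''|$ or $|h'''|$ is bounded below. Van der Corput's lemma<sup>22</sup> bounds the integral over such an arc by $O(\beta^{-1/2})$ or $O(\beta^{-1/3})$, uniformly in $j$. This gives (2).

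For (3), move the contour to $\operatorname{Im}\theta=\operatorname{sign}j$, where $|\operatorname{Im}h|\le\sinh1+\tfrac18\sinh2<2$. ∎

Light passes from input bin $n$ to output bin $m$ through the pixels

$$\mathcal K_{mn}=\{k:\ k\equiv qn \bmod q_1,\ \ k\equiv qm \bmod q_2\}.$$

By Eq. (1), each $\mathcal K_{mn}$ is one residue class modulo $q_1q_2$, and these $d^2$ classes are disjoint. For $k\in\mathcal K_{mn}$, put

$$j=(k-qn)/q_1,\qquad j'=(qm-k)/q_2,\qquad w_k=f_jf_{j'}.$$

Adding the signal and idler paths in Eq. (2) gives

$$(PMP)_{mn}=\sum_{k\in\mathcal K_{mn}}z_k,\qquad z_k=w_kx_k\cosh^2r+\bar w_ky_k\sinh^2r. \tag{3}$$

Let $g=\cosh2r\ge G/2$. As the phases $x_k$ and $y_k$ vary, $z_k$ takes every value in the annulus

$$|w_k|\le|z_k|\le g|w_k|. \tag{4}$$

The idler path thus lets a phase-only shaper set the strength of each contribution.

We take $\beta=C_0d$, with $C_0=\max(\beta_0,21/\eta)$, and divide each class $\mathcal K_{mn}$ into three parts.

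**Control pixels.** Exactly two members of the class have $0\le j<2q_2$. They satisfy $|j|\le6d$, $|j'|\le21d$ and $|k|\le21d^2$. By Lemma 1, $\alpha/d\le|w_k|\le\alpha'/d$ for absolute constants $\alpha,\alpha'>0$. Put $\rho=g\alpha/d$. If $g\ge\alpha'/\alpha$, Eq. (4) lets both contributions have modulus $\rho$ and arbitrary phases. Their sum can then be any complex number of modulus at most $2\rho$.

**Distant pixels.** For $|k|>C_1d^2$, where $C_1\ge21$, set $x_k=y_k=1$. These pixels have distinct values of $j$, all with $|j|>(C_1-3)d/3$. Using $|f_{j'}|\le1$ and Lemma 1, their total contribution has modulus at most

$$4g\,e^{2C_0d-(C_1-3)d/3}.$$

This is at most $\rho$ for all $d$, once $C_1$ is a large enough constant.

**Remaining pixels.** At most $2C_1+1$ members of the class remain. We fix their phases so that $z_k=|w_k|$, independently of $U$. By Lemma 1 they contribute at most $C_2d^{-2/3}$, for a constant $C_2$.

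To obtain $(PMP)_{mn}=-U_{mn}/2$, the control pixels must therefore supply a number of modulus at most $\mu/2+\rho+C_2d^{-2/3}$. Unitarity gives $\mu\ge d^{-1/2}\ge d^{-2/3}$. For $G\ge Cd\mu$ with $C$ large, the required modulus is at most $2\rho$, and $g\ge\alpha'/\alpha$ holds as well. The classes are disjoint, so all entries can be set at once, with four control phases each. Hence

$$PMP=-U/2. \tag{5}$$

## Noiseless gates from three passes

A single pass has the right matrix in its computational block, but it also couples these bins to many auxiliary modes and adds noise. Two further passes undo this coupling. Let $R=I-2P$, a fixed shaper that applies a phase $\pi$ to the computational bins, and form

$$T=MRM^{-1}RM .$$

This sequence contains the seventeen elements listed in Theorem 1.

*Proof of Theorem 1.* Regard $V=-U$ as an operator supported on the range of $P$, so that $PMP=V/2$. Since $M^{-1}=JM^\dagger J$ and $JP=PJ=P$, we also have $PM^{-1}P=V^\dagger/2$. Expanding the two reflections gives

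$$T=M-2PM-2MP+2MV^\dagger M .$$

Multiplying by $P$ on either side,

$$TP=MP-V-2MP+MP=U,\qquad PT=PM-2PM-V+PM=U.$$

Thus $T=U\oplus T'$. ∎

The auxiliary bins generally leave in a squeezed state, which is decoupled from the output. This residual light can be removed, the gain can be lowered, and shaper size can be exchanged for depth.

**Corollary 1.** *Every $d\times d$ unitary $U$ has the following exact realizations, each with $O(d^2)$ programmable phases in total.*

- *(a) With 35 elements and gain $O(d)$, acting as the identity on all other modes.*
- *(b) With 34 elements and gain $O(\sqrt{d\log d})$.*
- *(c) With $O(\log d)$ elements and any fixed gain $G_0>1$ per amplifier.*
- *(d) For $q=1$ and any integer $1\le u\le d$, with $O(u)$ elements, $O(d^2/u)$ programmable phases per shaper and gain $O(d/u)$.*

*Proof.* (a) Write $U=Q^\dagger\Phi Q$ with $\Phi$ diagonal, and let $T_Q$ realize $Q$ as in Theorem 1. Then $T_Q^{-1}(\Phi\oplus I)T_Q=U\oplus I$.

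(b) We use a random-sign flattening, as in Ref. 23. Let $F$ be the discrete Fourier transform and $Z$ a diagonal matrix of independent random signs. Each entry of $UZF$ is a signed sum whose squared coefficients add to $1/d$. By Hoeffding's inequality, its modulus exceeds $2\sqrt{\ln(5d^2)/d}$ with probability at most $4/(5d^2)$. For some $Z$, both factors of $U=(UZF)(F^\dagger Z)$ therefore have $\mu=O(\sqrt{\log d/d})$. Apply Theorem 1 to each factor.

(c) Squeezing parameters add in a cascade. Each of the six amplifiers can thus be replaced by $O(\log d)$ amplifiers of gain $G_0$.

(d) Let $s=\lceil d/2u\rceil$ and $d'=2s+2$. Take the gate in (a) for dimension $d'$ and multiply its drive frequencies by $u$. Every element now preserves the residue of $k$ modulo $u$. The gate therefore applies independently chosen unitaries to the $u$ residue classes of $[0,ud')$, with $O(ud'^2)$ phases. Call this a $u$-gate.

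Extend $U$ by the identity to the bins $[0,2us)$. Split each residue class into a lower group, with $k<us$, and an upper group. Order the $2u$ groups as lower and upper of class $0$, then lower and upper of class $1$, and so on.

We now use the block form of the Reck elimination.<sup>24</sup> Block $(i,j)$, with $i>j$, is cancelled at step $2j-i+2u-1$ by a unitary on block rows $i-1$ and $i$. What remains is unitary and block triangular, hence block diagonal. This writes $U$ as $O(u)$ layers that act alternately on the two sets of neighbouring pairs of groups.

A layer that pairs the two groups within each class is one $u$-gate. For the other layers, first move every upper bin from $k$ to $k+u+1$ with a $(u+1)$-gate, and then to $k+1$ with a $u$-gate. Both moves fix the lower bins, are injective, preserve the relevant residues and stay within $[0,ud')$. They therefore extend to permutations that these gates can perform. Each required pair now lies in one class modulo $u$. Apply one $u$-gate and reverse the two moves. ∎

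Since $d^2$ phases are necessary, part (d) uses the optimal order of elements for every shaper size between $d$ and $d^2$.

The infinite lattice is not essential to Theorem 1. Conjugate each element by the weights $e^{\pm k/3d}$. Shapers and amplifiers are unchanged, and the contour shift of Lemma 1 bounds the norm of a conjugated modulator by $e^{2\beta}$. For any partial product $T_*$, the parts of $T_*P$ and $PT_*$ on bins $|k|>B$ then have norm at most $2G^3e^{12\beta+d-B/3d}$. Suppose these bins are replaced by vacuum after every element. The coefficients of the output operators change by at most $O(G^3)$ times this quantity. For $G=O(d)$, a window of $O(d^2+d\log(1/\varepsilon))$ bins thus gives error $\varepsilon$. In the Vernier layout it spans $O(d+\log(1/\varepsilon))$ comb lines.

## Limits on shallow frequency processors

We now show that the logarithm in Corollary 1(c) cannot be avoided. Consider any device whose computational block has the form

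$$W(x)=A_LD_LA_{L-1}\cdots A_1D_1A_0,\qquad D_\ell=\sum_{k\in I_\ell}x_k\Pi_k,\qquad |x_k|\le1. \tag{6}$$

The $A_\ell$ are arbitrary fixed bounded operators, with $A_0$ injecting the $d$ input modes and $A_L$ reading the $d$ output modes. Within each mask, the pixels $\Pi_k$ are mutually orthogonal projections of any rank. The part of a mask that is never reprogrammed counts as one pixel, with its fixed phases absorbed into $A_\ell$. We write

$$K=\sum_\ell|I_\ell|,\qquad \Gamma=\prod_{\ell=0}^L\|A_\ell\|^2$$

for the total number of pixels and the total gain. Passive devices have $\Gamma\le1$.

Equation (6) covers pulse shapers, fixed modulators, modulators programmed in time slots, and the finite-mode QFP model of Ref. 2. The number of auxiliary modes is unrestricted. Following Ref. 2, we define the fidelity and efficiency as

$$\mathcal F=\frac{|\operatorname{tr}U^\dagger W|^2}{d\,\|W\|_2^2},\qquad \mathcal P=\frac{\|W\|_2^2}{d},$$

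where $\|\cdot\|_2$ is the Frobenius norm. Neither quantity penalizes amplifier noise, so the following bound applies to noisy devices too.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Suppose a device of the form (6) reaches $\mathcal F\ge\tfrac12$ and $\mathcal P\ge\mathcal P_0$ for a set of unitaries of Haar measure at least $\tfrac12$. Then, with $\Lambda=2+K/d^2$,*

$$\mathcal P_0\le\frac{C\,\Gamma\,L\ln(K+d)}{d}\,\big(C\Lambda\ln\Lambda\big)^{L-1}. \tag{7}$$

The idea is to erase most pixels at random and rescale the others. Little of the resulting scattered light returns to the $d$ output modes, so the gate changes only slightly. The surviving pixels, however, carry too little information to specify a typical unitary. The second step uses a standard concentration estimate, whose short proof we include.

**Lemma 2.** *For a fixed matrix $Z\ne0$ and Haar-random $U$, the probability that $|\operatorname{tr}U^\dagger Z|\ge\tfrac12\sqrt d\,\|Z\|_2$ is at most $4e^{-d^2/16}$.*

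*Proof.* A matrix $N$ of independent standard complex Gaussians has polar form $N=UH$, with $U$ Haar-random and independent of $H$. Unitary invariance gives $\mathbb EH=\chi I$. From $\mathbb E\operatorname{tr}H^2=d^2$, $\mathbb E\operatorname{tr}H^4=2d^3$ and Hölder's inequality, we get $\chi\ge\sqrt{d/2}$. Jensen's inequality gives, for real $\sigma$,

$$\mathbb E\,e^{\sigma\chi\operatorname{Re}\operatorname{tr}Z^\dagger U}\le\mathbb E\,e^{\sigma\operatorname{Re}\operatorname{tr}Z^\dagger N}=e^{\sigma^2\|Z\|_2^2/4}.$$

Hence $\operatorname{Re}\operatorname{tr}Z^\dagger U\ge v>0$ has probability at most $\exp(-dv^2/2\|Z\|_2^2)$. Apply this to $\pm Z$ and $\pm iZ$ with $v=\sqrt{d/8}\,\|Z\|_2$. ∎

*Proof of Theorem 2.* Rescale so that every $\|A_\ell\|=1$. This replaces $\mathcal P_0$ by $\mathcal P_0/\Gamma$. Set

$$p=\frac{c}{\Lambda\ln\Lambda},\qquad t=\frac{C_3L\ln(K+d)}{d},\qquad \gamma=\sqrt{t/d},$$

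where the small constant $c$ and the large constant $C_3$ are fixed below. Since $\mathcal P_0\le\Gamma$ always holds, Eq. (7) is trivial for large $C$ unless $d\ge9$ and $t\le1$. We assume both, so that $1/d\le\gamma\le1$.

**Random erasure.** Fix a setting $x$. Let $Y_\ell=A_LD_L\cdots D_{\ell+1}A_\ell$, and put $\lambda_k=\|Y_\ell\Pi_k\|_2^2$ for $k\in I_\ell$. Since $Y_\ell$ is a contraction into $\mathbb C^d$,

$$\sum_{k\in I_\ell}\lambda_k\le d .$$

Define independent random numbers $\hat x_k$ with mean $x_k$ as follows.

- If $\lambda_k\le pt$, call the pixel *weak* and keep it with probability $p$. When it is kept, let $\hat x_k=(\pm1\pm i)/p$, where the two signs have means $\operatorname{Re}x_k$ and $\operatorname{Im}x_k$.
- Otherwise call it *strong* and keep it with probability $p_k=\min(1,\lambda_k/t)\ge p$. When it is kept, round the real and imaginary parts of $x_k/p_k$, without bias, to neighbouring multiples of $\gamma$.

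A pixel that is not kept has $\hat x_k=0$. For a weak pixel, $\mathbb E|\hat x_k|^2=2/p$. For a strong pixel, $\operatorname{Var}\hat x_k\le1/p_k-1+\gamma^2/2$ and $\lambda_k\le d$. In both cases,

$$\mathbb E|\hat x_k|^2\le2/p,\qquad \lambda_k\operatorname{Var}\hat x_k\le2t. \tag{8}$$

**Change in the gate.** Let $\hat D_\ell$ be the masks with entries $\hat x_k$, and let $\hat W=W(\hat x)$. Put $\hat X_\ell=A_{\ell-1}\hat D_{\ell-1}\cdots\hat D_1A_0$, with $\hat X_1=A_0$. The first inequality in Eq. (8) and the orthogonality of the pixels give

$$\mathbb E\|\hat X_\ell\|_2^2\le d\,(2/p)^{\ell-1}.$$

Replacing the masks one at a time,

$$\hat W-W=\sum_{\ell=1}^L\sum_{k\in I_\ell}(\hat x_k-x_k)\,Y_\ell\Pi_k\hat X_\ell .$$

Here $Y_\ell$ is deterministic and $\hat X_\ell$ depends only on earlier masks, so distinct terms are orthogonal in expectation. We also have $\|Y_\ell\Pi_k\hat X_\ell\|_2^2\le\lambda_k\|\Pi_k\hat X_\ell\|_2^2$. The second inequality in Eq. (8) then yields

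$$\mathbb E\|\hat W-W\|_2^2\le2t\sum_\ell\mathbb E\|\hat X_\ell\|_2^2\le4td\,(2/p)^{L-1}.$$

On average, at most $pK$ weak pixels and $Ld/t$ strong pixels are kept. By Markov's inequality, some outcome keeps at most $4pK$ weak and $4Ld/t$ strong pixels and satisfies

$$\|\hat W-W\|_2^2\le16td\,(2/p)^{L-1}. \tag{9}$$

**Counting.** Let $\mathcal N$ be the set of all matrices $\hat W$ that can arise within these limits on the kept pixels, for any setting $x$. The number of choices for the weak pixels and their values is at most

$$\sum_{j\le4pK}\binom Kj4^j\le p^{-4pK}(1+4p)^K\le(e/p)^{4pK}.$$

Each strong pixel has at most $K$ positions and $25d^2/p^2$ values. Therefore

$$\ln|\mathcal N|\le4pK\ln(e/p)+\frac{4Ld}{t}\ln\frac{26Kd^2}{p^2}.$$

The first term is at most $4cd^2\,[\,2+\ln(e/c)/\ln2\,]$, which is below $d^2/64$ for small $c$. The logarithm in the second term is $O(\ln(K+d))$, so that term is below $d^2/64$ for large $C_3$. Thus $|\mathcal N|\le e^{d^2/32}$.

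**Conclusion.** Suppose that $\mathcal P_0/\Gamma>1024\,t\,(2/p)^{L-1}$. For every unitary $U$ that the device reaches, Eq. (9) provides $\hat W\in\mathcal N$ with $\|\hat W-W\|_2\le\|W\|_2/8$. This $\hat W$ is nonzero, and

$$|\operatorname{tr}U^\dagger\hat W|\ge\Big(\tfrac1{\sqrt2}-\tfrac18\Big)\sqrt d\,\|W\|_2\ge\tfrac12\sqrt d\,\|\hat W\|_2 .$$

By Lemma 2, all such unitaries lie in a set of measure at most $4e^{d^2/32-d^2/16}<\tfrac12$. This contradicts the hypothesis. Hence $\mathcal P_0\le1024\,\Gamma t\,(2/p)^{L-1}$, which is Eq. (7). ∎

**Corollary 2.** *Consider universal devices of the form (6), with $\mathcal F\ge\tfrac12$ and efficiency bounded below by a positive constant.*

- *(a) With $O(d^2)$ programmable pixels and gain at most a fixed $G_0>1$ per element, the least number of elements is $\Theta(\log d)$. The lower bound also holds for passive devices.*
- *(b) With $O(d^2)$ programmable pixels and a bounded number of masks, $\Gamma=\Omega(d/\log d)$. The least total gain in decibels is $\Theta(\log d)$.*
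- *(c) A passive device with a fixed number $L\ge2$ of masks needs $K\ge d^{2+1/(L-1)-o(1)}$ pixels.*

*Proof.* For $K=O(d^2)$, the quantity $\Lambda$ is bounded, and Eq. (7) becomes $\Gamma e^{O(L)}=\Omega(d/\log d)$. A device with $N_e$ elements of gain at most $G_0$ has $L\le N_e$ and $\Gamma\le G_0^{N_e}$. This proves the lower bounds in (a) and (b). The upper bounds are Corollary 1(c) and Theorem 1, for which $\Gamma\le G^6=O(d^6)$.

For (c), either $K\ge d^3$ and the claim holds, or $\ln(K+d)=O(\log d)$. In the latter case Eq. (7) gives $\Lambda\ge d^{1/(L-1)-o(1)}$. ∎

Equation (7) also applies to the three-element QFP of Ref. 1. With $O(d^2)$ spectral and temporal pixels, its efficiency for typical gates is $O(\log d/d)$. The high efficiencies found for Fourier transforms<sup>5</sup> therefore cannot extend to generic unitaries at that size.

## Summary and outlook

Fixed parametric gain reduces the depth of a universal frequency processor from linear to logarithmic in the dimension, while keeping the number of programmable phases at its minimum order. The logarithm is optimal, and it can be paid in decibels instead of components: seventeen elements then suffice in every dimension. The programming is explicit, since each matrix element is set by four phases of its own.

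These are scaling results for lossless elements, and their constants have not been optimized. Vacuum that enters through internal loss is subsequently amplified, so fewer elements do not by themselves imply better loss tolerance. The shallowest designs also need a modulation index of order $d$ and a shaper that resolves of order $d^2$ bins. Corollary 1(d) relaxes both demands in exchange for depth.

Our upper bounds require amplifiers, and we do not know whether a passive processor with polynomially many pixels can reach polylogarithmic depth. Corollary 2(a) constrains how a stronger passive lower bound could be proved. Any argument that excludes logarithmic depth at $O(d^2)$ pixels must distinguish passive elements from those with a small, fixed gain.
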